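\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tg}{\tilde{\mathfrak{g}}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\begin{document}

\title{\bf On the Integrability and Classification of Fifth and Third Order Non-constant Separant Evolution Equations of the KdV-type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study analytic evolution equations $u_t=a^5u_5+\tilde B(x,t,u,\dots,u_4)$, where $a=(\alpha u_3^2+\beta u_3+\gamma)^{-1/2}$ and $\alpha(4\alpha\gamma-\beta^2)\ne0$. \"Ozkum and Bilge arrived at this class in their study of KdV-type equations, and left the dependency on $x$, $t$, $u$ and $u_1$ open. We prove that such an equation is integrable if and only if the single density $1/a$ is conserved. The equation is then contact equivalent to a combination of the first two flows of a hierarchy that starts with an essentially nonlinear third order equation. For the third order equations with separant $a^3$, whose classification was also open, we prove that two canonical conservation laws are sufficient and that the first alone is not. We classify the resulting functions $a$ up to contact transformations. They correspond to certain subalgebras of the loop algebra of $sl_2$ and depend on finitely many constants. Among them is a family with eight essential parameters.
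\end{abstract}

\section{Introduction}

The formal symmetry test \cite{MSS} attaches to a scalar evolution equation an infinite sequence of canonical densities $\rho_{(-1)},\rho_{(0)},\dots$, all of which must be conserved if the equation is integrable. A classification by this test has two parts. One solves the conditions that come from the first few densities, and one proves that the solutions satisfy all the others.

The answer is known for equations of orders three and five with constant separant \cite{MS}, and for homogeneous polynomial equations of positive weight \cite{SW}. Much less is known when the separant depends on $u_3=\partial^3u/\partial x^3$. \"Ozkum and Bilge \cite{OB} considered the equations
\begin{equation}\label{five}
u_t=a^5u_5+\tilde B(x,t,u,u_1,\dots,u_4)
\end{equation}
for which $\rho_{(-1)},\dots,\rho_{(5)}$ are conserved, $\rho_{(-1)}=1/a$ is nonlinear in $u_3$ and $\rho_{(3)}$ is nontrivial. They proved that
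\begin{equation}\label{a}
a=(\alpha u_3^2+\beta u_3+\gamma)^{-1/2},
\end{equation}
where $\alpha,\beta,\gamma$ depend on $x,t,u,u_1,u_2$. For $P=4\alpha\gamma-\beta^2>0$ they found a necessary form of $\tilde B$, and an example free of $x,t,u,u_1$ that passes these seven conditions. The dependency on $x,t,u,u_1$ remained undetermined. Bilge and Mizrahi \cite{BM} later found a recursion operator and a third order symmetry for the top level parts of these equations, again without the lower order dependencies.

The third order equations with separant $a^3$ are
\begin{equation}\label{three}
u_t=K_3+\delta(x,u,u_1,u_2),\qquad K_3=\frac2P\,(2\alpha u_3+\beta)\,a .
\end{equation}
They form one of the three classes found in \cite{MSS}; see also \cite{HSS}. Hern\'andez Heredero \cite{H} classified the case $\alpha=0$. For $\alpha\neq0$ there are special examples, such as the M\"obius invariant one in \cite{EE}, but the classification is recorded as open in \cite{OB,BO,S1}.

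In the present work we treat both problems under the assumption $\alpha P\ne0$, which includes the case $P>0$ of \cite{OB}. Section 2 sets up the tools. In Section 3.1 we show that the conservation of $1/a$ for (\ref{five}) forces a short list of explicit identities on $a$. In Section 3.2 we show that these identities yield a commuting hierarchy with infinitely many conservation laws. Thus the first canonical condition implies all the others (Theorem 3.1). In Section 3.3 we prove that $\rho_{(-1)}$ and $\rho_{(1)}$ play the same role for (\ref{three}) (Theorem 3.2). In Section 3.4 we find all solutions of the identities up to contact transformations (Theorem 3.3). Section 3.5 gives examples.

Several ideas come from earlier work. We construct the flows by the method of Drinfeld and Sokolov \cite{DS}. The link between the modified KdV (mKdV) hierarchy and the affine Serre relations appears in the work of Feigin and Frenkel \cite{FF}. Our subalgebras are akin to prolongation algebras \cite{WE,IM}. The curve attached to a subalgebra through its multipliers goes back to Ostapenko (see \cite{S2,AMSZ}), and the use of alternating sums to produce multipliers goes back to Razmyslov \cite{R}.

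\section{Preliminaries}

\subsection{Notation}

All functions are complex analytic and all statements are local. Real analytic equations are included by complexification. We write $D$ and $D_t$ for the total derivatives and $K$ for the right hand side of an equation. The function $a$ is always given by (\ref{a}), with $\alpha P\ne0$.

We use two facts from \cite{MSS}. First, if an equation has symmetries of arbitrarily high orders $n$ with separants $a^n$, then all its canonical densities are conserved. Second, for a third order equation with $D_t(1/a)=D\sigma_{(-1)}$, the density $\rho_{(1)}$ is, up to a constant factor and a total derivative,
\begin{equation}\label{rho1}
\frac1a\Big((Da)^2+\sigma_{(-1)}-a^{-2}K_{u_2}Da+\tfrac13a^{-4}K_{u_2}^2-a^{-1}K_{u_1}\Big).
\end{equation}

\subsection{Null Frames and the Level Grading}

Let $M$ be a small polydisc with coordinates $x,u,u_1,u_2$. Let $\cO$ be its ring of functions and $\cV$ its vector fields. For now $t$ is a parameter. Let $w_\pm$ be the roots of $\alpha w^2+\beta w+\gamma$, and put $N_\pm=\partial_x+u_1\partial_u+u_2\partial_{u_1}+w_\pm\partial_{u_2}$. A ``null frame'' is a pair
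$$E=\nu_+N_+,\qquad F=\nu_-N_-,\qquad \nu_+\nu_-=\alpha/P .$$
Since $(w_+-w_-)^2=-P/\alpha^2$, the derivation $\partial=aD$ acts on $\cO$ as
$$X=zE+z^{-1}F,\qquad z=\exp\theta=\frac{a\,(u_3-w_-)}{\nu_+(w_+-w_-)} .$$
Geometrically, $(dx/a)^2$ is a metric on the Cartan distribution of $M$, and $E,F$ are its null directions. Contact transformations of the equation act on this metric as isometries. We put
$$Y=zE-z^{-1}F,\qquad S=z+z^{-1},\qquad S'=z-z^{-1},$$
where a prime denotes $\partial/\partial\theta$, and
$$H_1=[E,F],\qquad E_1=\tfrac12[H_1,E],\qquad F_1=\tfrac12[F,H_1].$$
The fields $E,F,H_1$ span the kernel of $\omega=du-u_1dx$, and $E_1$ completes them to a frame.

We call the null frame ``balanced'' if $\nu_-=-\nu_+$. The metric determines such a frame up to sign and order, and we use it unless stated otherwise. For it, a direct computation gives
\begin{equation}\label{basic}
\begin{gathered}
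\Omega:=4\omega(E_1)=4\omega(F_1)=2\nu_+\alpha(w_+-w_-)/P,\qquad P\Omega^2=-4\nu_+^2,\\
a=\nu_+S',\qquad K_3=\Omega S,\qquad \Omega S'\theta_{u_3}=a^3 .
\end{gathered}
\end{equation}

We replace $u_3,u_4,\dots$ by $\theta$ and $\theta_j=\partial^j\theta$. We give $\theta_j$ the level $j$, and functions of $M$ and $\theta$ the level $0$. This is the level filtration of \cite{OB} above the base level $3$. The sign $\equiv$ means equality modulo the image of $\partial$. The substitution $a\to-a$ acts by $z\to-z$, $\theta_j\to(-1)^j\theta_j$, and the words ``even'' and ``odd'' refer to it.

Suppose $a_t=0$ and $D_t(1/a)=D\sigma_{(-1)}$. Then $\partial_\tau=D_t-\sigma_{(-1)}\partial$ commutes with $\partial$, and $\eta/a$ is conserved exactly when $\partial_\tau\eta\equiv0$. Conversely, a derivation $\partial_\tau$ of the jet variables that commutes with $\partial$ defines an equation conserving $1/a$, with $K=\partial_\tau u-u_1\partial_\tau x$.

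\subsection{The First Conservation Law}

We write $[X,V]=z[E,V]+z^{-1}[F,V]$ for $V\in\cV$. Define a covector $\xi$ on $M$, depending on the jet, by
$$\xi(E)=z^{-1},\qquad \xi(F)=z,\qquad \xi(H_1)=\theta_1,\qquad \xi([X,H_1])=\theta_2 .$$
Put $k=\theta_1$, $p=\xi(E_1)$ and $\bar p=\xi(F_1)$. Then $\bar p-p$ is a linear form in $z,z^{-1},k$, and $\theta_2=-2zp+2z^{-1}\bar p$. Hence $\theta,k,p$ can replace $u_3,u_4,u_5$, and $p$ is odd of level $2$.

The expression $\partial(\xi(V))-\xi([X,V])$ is $\cO$-linear in $V$ and vanishes for $V=E,F,H_1$. It therefore equals $\cE\,\omega(V)$, where $\cE$ is a function of order exactly $6$. For a function $\sigma$ of order at most $5$ it follows that
$$\partial\sigma=\dot\sigma+\tfrac14\cE\,\Omega\,\sigma_p ,$$
where the dot is the derivation
\begin{equation}\label{geo}
\dot\varphi=X\varphi\quad(\varphi\in\cO),\qquad \dot\theta=k,\qquad \dot k=-2zp+2z^{-1}\bar p,\qquad \dot p=\xi([X,E_1]).
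\end{equation}
This is the geodesic flow of the metric.

Regard $\xi$ as a $1$-form on the jet space. Since $\xi(Y)=0$ and $\xi(X)=2$, we have $d\xi(\partial,\cdot)=\cE\omega$. Evaluating this on the evolutionary field $D_K$ gives
$$\cE K/a=D(\xi(D_K))-2D_K(1/a).$$
So $1/a$ is conserved if and only if $\cE K-2a(1/a)_t=4\partial\sigma$ for some $\sigma$. If $K$ has order at most $5$, then so does $\sigma$, and the condition splits into
\begin{equation}\label{sigma}
K=\Omega\,\sigma_p,\qquad \dot\sigma=-\tfrac14a^2(\alpha_tu_3^2+\beta_tu_3+\gamma_t).
\end{equation}
The last expression is a quadratic form in $z,z^{-1}$, because $a=Xx$ and $au_3=Xu_2$.

\subsection{Lifts to the Loop Algebra}

Let $\g=sl_2(\C((\lambda^{-1})))$, with the form $(y,y^*)=\operatorname{tr}yy^*$, and let
$$e=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad f=\begin{pmatrix}0&0\\\lambda&0\end{pmatrix},\qquad h=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
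We give $e,f,h,\lambda$ the degrees $1,1,0,2$. The derivation $d=2\lambda\partial_\lambda+\frac12\ad h$ multiplies a homogeneous element by its degree. Put $\dd=\lambda^{-1}\C[[\lambda^{-1}]]\,d$ and $\tg=\g\oplus\dd$.

Let $\cA=\cV\oplus\tg_\cO$, where the subscript means that the series have coefficients in $\cO$. This is a Lie algebra in which vector fields act on the coefficients. We give $d$ and $\cV$ the degree $0$, and write $\pi$ for the projection on $\cV$. The degree of an element is that of its leading term. The exchange $E\leftrightarrow F$, $e\leftrightarrow f$, $h\to-h$, $\theta\to-\theta$ is a symmetry of our setting, and a bar denotes its effect.

A ``lift'' of a null frame, balanced or not, is a pair
$$\hat E=E+e+A,\qquad \hat F=F+f+\bar A,$$
with $A,\bar A\in\tg_\cO$ of degree at most $0$. A gauge transformation $\exp\ad y$, with $y$ homogeneous of negative degree, changes $(A,\bar A)$ by $([y,e],[y,f])$ plus lower terms. Multiples of $\lambda^{-j}f$ and $\lambda^{-j}e$ remove the $h$-components. Multiples of $\lambda^{-j}h$ and $\lambda^{-j}d$ remove the $e$-component of $A$ and the $f$-component of $\bar A$. So every lift can be made ``normal'':
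$$A=\sum_{j\ge1}\lambda^{-j}(q_jf+r_jd),\qquad \bar A=\sum_{j\ge1}\lambda^{-j}(\bar q_je+\bar r_jd).$$

Starting from $\hat E_0=\hat E$ and $\hat F_0=\hat F$, define the ``words''
$$\hat H_j=[\hat E,\hat F_{j-1}],\qquad \hat E_j=\tfrac12[\hat H_j,\hat E],\qquad \hat F_j=\tfrac12[\hat F,\hat H_j].$$
Their leading terms are $\lambda^jh,\lambda^je,\lambda^jf$. If $\cL$ is their $\cO$-span, then $\cA=\cL\oplus\cA_{\le0}$. We write $y=y_++y_-$ accordingly.

Assume now that $\ad_E^3F$ and $\ad_F^3E$ lie in $\ker\omega$. Write
\begin{equation}\label{rel}
\ad_E^3F=c_1H_1+c_2F+c_3E,
\end{equation}
and put
$$R=\ad_{\hat E}^3\hat F-c_1\hat H_1-c_2\hat F-c_3\hat E\in\tg_\cO .$$
For a normal lift $R$ has degree at most $2$. The coefficient $q_j$ first enters $R$ as $4q_j\lambda^{2-j}h$, and $r_j$ first enters as $-12r_j\lambda^{1-j}e$. Since $\ad_e^3=0$ on $\tg$, the coefficients $\bar q_j$ and $\bar r_j$ enter only below these respective degrees. Hence there is exactly one normal lift with
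$$R\in\sum_{j\ge0}\kappa_j\lambda^{-j}f+\dd_\cO,\qquad \bar R\in\sum_{j\ge0}\bar\kappa_j\lambda^{-j}e+\dd_\cO .$$
We call it the ``canonical lift''. In Appendix A we compute that $q_1=q$ and $r_1=r$, where
\begin{equation}\label{kappa}
\begin{gathered}
q=\tfrac14c_1,\qquad r=\tfrac1{12}(2Fq-c_3),\qquad \kappa_0=2Eq-c_2,\\
\kappa_1=-E^2r+16qr-\tfrac12EH_1q+2E_1q .
\end{gathered}
\end{equation}

We shall need a reduction rule. The positive part of $\g$ is generated by $e,f$ with the defining relations $\ad_e^3f=\ad_f^3e=0$ \cite[Theorem 9.11]{K}. So in the free Lie algebra on $e,f$, an element $\Pi$ of degree $n$ is a combination of words plus $U\ad_e^3f+\bar U\ad_f^3e$. Here $U,\bar U$ are polynomials of degree $n-4$ in $\ad_e,\ad_f$. If $R$ and $\bar R$ have degree at most $\mu$, then
\begin{equation}\label{red}
\Pi(\hat E,\hat F)\in\cL+\zeta,\qquad \pi\zeta=0,\qquad \zeta=UR+\bar U\bar R+(\text{degree}<n-4+\mu).
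\end{equation}
Indeed, after substituting the definitions of $R$ and $\bar R$, what remains is an $\cO$-combination of brackets of length less than $n$. Induction on $n$ applies to these.

\section{The form of integrable equations}

\noindent{\bf Definition 3.1.} A null frame $(E,F)$ satisfies the ``Serre condition'' if (\ref{rel}) holds for some $c_1,c_2,c_3$ and the functions $\kappa_0,\kappa_1$ in (\ref{kappa}) vanish. The function $a$ is of ``Serre type'' if both $(E,F)$ and $(F,E)$ satisfy this condition.

\medskip
By Appendix A, the Serre condition says that for some lift $\ad_{\hat E}^3\hat F$ is an $\cO$-combination of $\hat H_1,\hat E,\hat F$ plus terms of degree at most $-2$. This does not depend on the scaling of the frame. In fact $\varphi\hat E,\varphi^{-1}\hat F$ become a lift of $\varphi E,\varphi^{-1}F$ after a diagonal conjugation. Moreover $\ad^3_{\varphi\hat E}(\varphi^{-1}\hat F)$ differs from $\varphi^2\ad_{\hat E}^3\hat F$ by a combination of $\hat H_1,\hat E,\hat F$.

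\subsection{Necessary conditions}

In this subsection we assume only that $1/a$ is conserved by (\ref{five}) or by (\ref{three}).

\subsubsection{Top level computations}

Let $\sigma$ be as in (\ref{sigma}). We have $p_{u_5}=-a^2\theta_{u_3}/(2S')$. By (\ref{basic}), the form of the equation means
$$\sigma_{pp}=-2S'^2\quad\text{for (\ref{five})},\qquad \sigma_p=S+\delta/\Omega\quad\text{for (\ref{three})}.$$
Write $\sigma=\sum\sigma_jp^j$. The coefficient of $p^{j+1}$ in $\dot\sigma$ expresses $2S'\partial_k\sigma_j$ through $\sigma_{j+1}$ and $\sigma_{j+2}$, by operators that raise the degree in $k$ by at most one. Hence $\sigma$ is a polynomial in $k,p$. Its level is $4$ for (\ref{five}) and $2$ for (\ref{three}).

The only part of (\ref{geo}) that raises the level is $T=k\partial_\theta-2S'p\,\partial_k$. On a polynomial of level $n$ it acts by
\begin{equation}\label{T}
T\sum_jb_jk^{n-2j}p^j=\sum_j\big(b_j'-2(n-2j+2)S'b_{j-1}\big)k^{n+1-2j}p^j .
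\end{equation}
Descending induction on $n$ and ascending induction on $j$ show that the coefficients of $\sigma$ lie in $\cO[\theta,z^{\pm1}]$. We can thus split $\sigma=\sigma_{\rm ev}+\sigma_{\rm odd}$, counting $\theta$ as even. The dot reverses parity and $\dot\sigma$ is even. Therefore $\dot\sigma_{\rm ev}=0$.

Put $\cH=\frac14k^2+Sp$. By (\ref{T}), the kernel of $T$ is zero at levels $1$ and $3$. It is spanned over $\cO$ by $\cH,p$ at level $2$, and by $\cH^2,\cH p,p^2$ at level $4$. So the top level part of $\sigma$ is $4p^2-\cH^2$ for (\ref{five}), and $\cH+\delta p/\Omega$ for (\ref{three}).

In both cases it follows that $\sigma_{\rm odd}=\varphi p+bk+b_0$ with $\varphi\in\cO$. The coefficient of $k^2$ in $\dot\sigma_{\rm odd}$ gives $b'=0$. The coefficient of $k$ then shows that $b_0$ is a linear form in $z^{\pm1}$. Thus $\sigma_{\rm odd}=\xi(V)$ for some $V\in\cV$. Since $\dot\sigma_{\rm odd}=\xi([X,V])$ contains neither $k$ nor $p$, the field $V$ preserves the Cartan distribution. It is therefore a prolonged contact field, and
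\begin{equation}\label{split}
K=\Omega\,\partial_p\sigma_{\rm ev}+K_0,\qquad K_0=4\omega(V)=K_0(x,t,u,u_1).
\end{equation}
If $a_t=0$, then $\xi(V)$ is a first integral, so $V$ is an infinitesimal isometry.

The flow of $u_t=K_0$ consists of contact transformations. Using it as a $t$-dependent change of variables removes $K_0$. The balanced frame, $\xi$ and $K/\Omega$ are contact invariant, so in the new variables $K$ comes from an even first integral. Then $\cE K\equiv0$, and $(1/a)_t$ is a total derivative. It is thus affine in $u_3$. It is also $a$ times a polynomial in $u_3$, so it vanishes. Hence a contact transformation achieves $K_0=0$ and $a_t=0$.

\subsubsection{Top-1 level computations}

Let $I=\frac14k^2+zp+z^{-1}\bar p$. The Jacobi identity gives $[F,E_1]+[E,F_1]=0$, so
$$\dot I=z^2\xi([E,E_1])+z^{-2}\xi([F,F_1])=g\,p+(\text{level}\le1),\qquad g=sz^2+\bar sz^{-2}.$$
Here $s=-2\omega(\ad_E^3F)/\Omega$.

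For (\ref{five}) we have $\sigma_{\rm ev}=4p\bar p-I^2+b_0k^3+b_1kp+(\text{level}\le2)$. The level $4$ part of $\dot\sigma_{\rm ev}=0$ is
$$g_1p^2-2gp\cH+T(b_0k^3+b_1kp)=0,$$
where $g_1$ is a linear form in $z^{\pm1}$. The coefficient of $k^4$ gives $b_0'=0$, and so $b_0=0$ because $b_0$ is odd. The other two coefficients give $b_1'=g/2$ and $2gS+2S'b_1=g_1$. The terms in $z^{\pm3}$ of the last equation are $\frac52s=0$ and $\frac52\bar s=0$.

For (\ref{three}) we have $\sigma_{\rm ev}=I+bk+(\text{level }0)$, and the level $2$ condition is $gp+T(bk)=0$. It gives $b=0$ and $g=0$.

In both cases, then, (\ref{rel}) and its barred version hold, and the canonical lift is defined.

\subsubsection{Lower level computations}

For $y\in\cA$ put $\langle y\rangle=\xi(\pi y_+)$. This is a linear form in $z,z^{-1},k,p$, of level less than the degree of $y$. In particular $\langle e\rangle=z^{-1}$, $\langle f\rangle=z$ and $\langle\lambda h\rangle=k$, while $\langle\lambda e\rangle$ and $\langle\lambda f\rangle$ have top level part $p$. Define
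\begin{align*}
I_1&=\langle e\rangle\langle\lambda f\rangle+\langle\lambda e\rangle\langle f\rangle+\tfrac14\langle\lambda h\rangle^2,\\
I_2&=\langle e\rangle\langle\lambda^2f\rangle+\langle\lambda e\rangle\langle\lambda f\rangle+\langle\lambda^2e\rangle\langle f\rangle+\tfrac12\langle\lambda h\rangle\langle\lambda^2h\rangle .
\end{align*}
These are even, with top level parts $\cH$ and $p^2$. We compute their derivatives.

Let $\hat X=z\hat E+z^{-1}\hat F$, with $z$ held constant in brackets. Let $y\in\g$ be constant of degree $n$. By (\ref{red}), $[\hat X,y_+]\in\cL+\zeta(y)$, where $\pi\zeta(y)=0$ and $\zeta(y)$ has degree at most $n-3+\mu$. We can take $\zeta(y)=0$ for $n\le2$. The positive degree part of $[\hat X,y_-]$ is a multiple of $ze-z^{-1}f$, which $\langle\cdot\rangle$ annihilates. Therefore
\begin{equation}\label{lax}
\langle y\rangle^{\textstyle\cdot}=\langle[\hat X,y]\rangle-\langle\zeta(y)\rangle .
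\end{equation}

Define the series $\Xi$ with values in $\g$ by requiring $\langle y\rangle$ to be the constant term of $(\Xi,y)$. Then
$$\tfrac12(\Xi,\Xi)=\lambda^{-1}+I_1\lambda^{-2}+I_2\lambda^{-3}+\cdots .$$
Write $\hat X=X+Z+\mathsf r\,d$, where $Z$ takes values in $\g$, $\mathsf r=\sum\mathsf r_j\lambda^{-j}$ and $\mathsf r_j=r_jz+\bar r_jz^{-1}$. Without its last term, (\ref{lax}) reads $\dot\Xi=-[Z,\Xi]-d(\mathsf r\,\Xi)$, and the commutator does not affect $(\Xi,\Xi)$. We also have $\zeta(\lambda e)=-\frac12zR$ and $\zeta(\lambda f)=-\frac12z^{-1}\bar R$. It follows that
\begin{equation}\label{Idot}
\dot I_1=6\mathsf r_1+\tfrac12(\kappa_0z^3+\bar\kappa_0z^{-3}),\qquad \dot I_2=8\mathsf r_1I_1+10\mathsf r_2+C,
\end{equation}
where
$$-C=z\langle\zeta(\lambda^2e)\rangle+z^{-1}\langle\zeta(\lambda^2f)\rangle+\langle\lambda f\rangle\langle\zeta(\lambda e)\rangle+\langle\lambda e\rangle\langle\zeta(\lambda f)\rangle+\tfrac12k\langle\zeta(\lambda^2h)\rangle .$$

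We can always take $\mu=1$, so $C$ is a cubic form in $z,z^{-1},k,p$ of level at most $2$. If $\kappa_0=\bar\kappa_0=0$ we can take $\mu=-1$, and only the first two terms survive. With $f_j=\ad_{\hat E}^j\hat F$ we have
$$[\hat E,\hat E_2]=-\tfrac14\ad_{\hat E}^3[f_0,f_1]=-\tfrac14\big(2[f_1,f_3]+[f_0,f_4]\big).$$
In (\ref{red}) this bracket contributes the leading term
$$-\tfrac14\big(2[\lambda h,\kappa_1\lambda^{-1}f]+[f,\kappa_1h]\big)=\tfrac12\kappa_1f .$$
Hence, if $\kappa_0=\bar\kappa_0=0$,
\begin{equation}\label{C}
C=-\tfrac12(\kappa_1z^3+\bar\kappa_1z^{-3})+(\text{a linear form in }z^{\pm1}).
\end{equation}

Consider now equation (\ref{five}), and put $J=4I_2-I_1^2$. By (\ref{Idot}),
$$\dot J=(20\mathsf r_1-\kappa_0z^3-\bar\kappa_0z^{-3})I_1+40\mathsf r_2+4C .$$
The difference $\sigma_{\rm ev}-J$ is even of level at most $3$, and its derivative has level at most $2$. From the kernel of $T$ we get
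$$\sigma_{\rm ev}=J+\varphi I_1+bk+b_0,\qquad\varphi\in\cO,$$
with $b,b_0$ of level $0$. The level $2$ part of $\dot\sigma_{\rm ev}=0$ is
$$g\cH+g_1k^2+g_2p+T(bk)=0,\qquad g=X\varphi+20\mathsf r_1-\kappa_0z^3-\bar\kappa_0z^{-3}.$$
The terms $g_1$ and $g_2$ come from $C$. They are a linear and a quadratic form in $z^{\pm1}$. Splitting the equation gives
$$b'=-\tfrac14g-g_1,\qquad gS+g_2=2S'b .$$
The terms in $z^{\pm4}$ give $\frac76\kappa_0=\frac76\bar\kappa_0=0$. Then $g_1=g_2=0$ by (\ref{C}), and $g$ is a linear form. The terms in $z^{\pm2}$ now give $g=0$, and then $b=0$. What is left of $\dot\sigma_{\rm ev}=0$ is
$$40\mathsf r_2+4C+6\varphi\,\mathsf r_1+\dot b_0=0 .$$
The coefficient of $k$ shows that $b_0\in\cO$. By (\ref{C}), the terms in $z^{\pm3}$ give $\kappa_1=\bar\kappa_1=0$. Thus $a$ is of Serre type, and
\begin{equation}\label{K5}
K=\Omega\,\partial_p\big(4I_2-I_1^2+\varphi I_1\big)+K_0,\qquad E\varphi=-20r,\quad F\varphi=-20\bar r .
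\end{equation}
These equations fix $\varphi$ up to a function of $t$. Note that $\Omega\,\partial_pI_1=K_3$.

For equation (\ref{three}) we have $\sigma_{\rm ev}=I_1+bk+b_0$. Since $\dot I_1$ has level $0$, we get $b=0$ and $b_0\in\cO$. Then (\ref{split}) and (\ref{Idot}) give
\begin{equation}\label{third}
\delta=K_0,\qquad\kappa_0=\bar\kappa_0=0,\qquad 6\mathsf r_1=-Xb_0 .
\end{equation}

\subsection{Sufficiency}

Let $a$ be independent of $t$ and of Serre type.

\subsubsection{The Serre relations}

For the canonical lift, $R$ and $\bar R$ have degree at most $-2$. We claim that they vanish.

The fields $E,F,H_1,E_1$ form a frame, and $F_1-E_1\in\ker\omega$. So the leading terms of $\cL\cap\ker\pi$ span $\cO\otimes\mathfrak s$, where
$$\mathfrak s=\C\,\lambda(e-f)\oplus\bigoplus_{n\ge4}\g_n .$$
Suppose that $R\ne0$ and that its degree $\mu\le-2$ is not less than that of $\bar R$. The leading term of $R$ is a multiple of $\lambda^{-j}f$ with $j\ge2$, or of $\lambda^{-j}d$ with $j\ge1$.

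Appendix A gives an identity $U\ad_e^3f+\ad_e^5\ad_f^3e=0$ of degree $9$ in the free Lie algebra. It also shows that in $\tg$
\begin{equation}\label{syz}
U(\lambda^{-j}f)=72\lambda^{3-j}h,\qquad U(\lambda^{-j}d)=-240\lambda^{2-j}e .
\end{equation}
Apply (\ref{red}) to this identity, with $\Pi=0$. Since $\ad_e^5=0$ on $\tg$, we obtain an element $\zeta\in\cL\cap\ker\pi$ whose leading term is a nonzero multiple of one of the elements in (\ref{syz}). For the stated $j$, neither lies in $\mathfrak s$. This contradiction and its barred version prove that $R=\bar R=0$. By (\ref{red}), $\cL$ is a Lie algebra.

\subsubsection{The spectral parameter}

For $m\in M$ let $\Gamma_m\subset\tg$ be the set of values at $m$ of $\cL\cap\ker\pi$. It is a subalgebra whose leading terms span $\mathfrak s$. We prove in Appendix B that every element of $\tg$ that normalizes such a subalgebra lies in $\g$. In particular $\Gamma_m\subset\g$.

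The $\dd$-component of an element of $\cL$ therefore depends only on its projection to $\cV$. This defines a connection on $M$ with values in $\dd$, and it is flat because $\cL$ is a Lie algebra. By the Poincar\'e lemma, applied degree by degree, a gauge transformation in $\exp\ad\dd_\cO$ removes it. We obtain a lift with $R=\bar R=0$ and no $\dd$-component. We call such a lift ``flat''.

This flat lift is invariant under every infinitesimal isometry $V$. Indeed, $V$ preserves the balanced frame and hence the canonical lift. If $\hat V\in\cL$ projects to $V$, then $\hat V-V$ normalizes each $\Gamma_m$. So the connection form vanishes on $V$, and the gauge transformation is $V$-invariant.

\subsubsection{The hierarchy}

Let $\cR=\cO[z^{\pm1},\theta_1,\theta_2,\dots]$. For any lift without $\dd$-component, write $\hat X=X+Z$ and put $\hat\partial=\partial+Z$. The transformation $\exp(-\frac\theta2\ad h)$ takes $\hat\partial$ to
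$$\partial+\Lambda+\tfrac12\theta_1h+(\text{terms of level $0$ and degree}\le0),\qquad\Lambda=e+f .$$
The first three terms form the mKdV Lax operator. We have $\g=\ker\ad\Lambda\oplus\operatorname{im}\ad\Lambda$. So, as in \cite{DS}, a unique further transformation $\exp\ad y$, with $y$ of negative degree in $\operatorname{im}\ad\Lambda$, brings the operator to the form
\begin{equation}\label{diag}
G\hat\partial=\partial+\Lambda+\sum_{j\ge1}\eta_j\lambda^{-j}\Lambda,\qquad\eta_j\in\cR .
\end{equation}
Here $G$ is the composite of the two transformations.

The series $\Phi=G^{-1}\Lambda$ commutes with $\hat\partial$ and satisfies $\Phi^2=\lambda$. These properties determine it up to sign, so it is odd. In the recursion for $G$, the component of $\Phi$ of degree $i$ has level at most $1-i$, and $\eta_j$ has level at most $2j$. Their top level parts are those of the mKdV operator. In particular $\eta_1\equiv\frac18\theta_1^2+(\text{level }0)$. In general $\eta_j$ is equivalent to a nonzero constant times $\theta_j^2$ plus terms of lower order.

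Extend the bracket with $\hat\partial$ to $\cR\otimes_\cO\cA$ by $\nabla(\varphi y)=(\partial\varphi)y+\varphi[\hat X,y]$. For $n\ge1$ put $\hat V_n=(\lambda^n\Phi)_+=V_n+W_n$, where $V_n=\pi\hat V_n$. Then
$$\nabla\hat V_n=-\nabla(\lambda^n\Phi)_- .$$
The right side has degree at most $1$, and its degree $1$ part has the form $\phi_n(ze-z^{-1}f)$. For a flat lift the left side lies in $\cR\otimes\cL$. Hence
\begin{equation}\label{flow}
\nabla\hat V_n=\phi_n\,(z\hat E-z^{-1}\hat F).
\end{equation}
Let $\partial_n$ be the derivation that acts as $V_n$ on $\cO$ and sends $\theta_j$ to $\partial^j\phi_n$. The vector part of (\ref{flow}) says that $[\partial,\partial_n]=0$. The matrix part is the zero curvature equation
$$[\hat\partial,\hat\partial_n]=0,\qquad\hat\partial_n=\partial_n+W_n .$$
Apply $G$ to it. By descending induction on the degree, the matrix part of $G\hat\partial_n$ commutes with $\Lambda$. It follows that $\partial_n\eta_j\equiv0$ for all $j$, and that $[\hat\partial_n,\Phi]=0$.

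The flows commute. Indeed,
$$[\hat\partial_m,\hat\partial_n]=[\hat\partial_m-\lambda^m\Phi,\ \hat\partial_n-\lambda^n\Phi].$$
Restrict the derivation part of this equation to $\cO$. The left side then lies in $\cR\otimes\cL$, because $\cL$ is a Lie algebra, and the right side has degree at most $0$. So both vanish. Thus $[\partial_m,\partial_n]$ annihilates $\cO$ and commutes with $\partial$, and it is zero.

Put $K_{2n+1}=4^n\omega(V_n)$, which is odd. For $n=1$ this is $\Omega S$, in agreement with (\ref{three}). The top level part of $\phi_n$ is the potential mKdV flow $4^{-n}\theta_{2n+1}+\cdots$, and $V_n$ has level at most $2n$. Comparing the coefficients of $u_{2n+4}$ in $\partial_n\theta=\phi_n$ shows that $K_{2n+1}$ has order $2n+1$ and separant $a^{2n+1}$.

We have obtained commuting flows $K_3,K_5,\dots$ with the common nontrivial conserved densities $1/a,\eta_1/a,\eta_2/a,\dots$, of orders $3,4,5,\dots$. All of them are invariant under infinitesimal isometries. Since $K_5$ is odd, it is given by (\ref{K5}) with $K_0=0$. Together with Section 3.1 and the first fact in Section 2.1, this proves our main result.

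\medskip
\noindent{\bf Theorem 3.1.} {\it Let $a$ be given by (\ref{a}) with $\alpha P\ne0$, and let $\tilde B$ be any analytic function of $x,t,u,\dots,u_4$. The following are equivalent for the equation $u_t=a^5u_5+\tilde B$.
\begin{enumerate}
\item[(i)] The density $\rho_{(-1)}=1/a$ is conserved.
\item[(ii)] A contact transformation, which may depend on $t$, takes the equation to $u_t=K_5+c(t)K_3$, where the new $a$ is independent of $t$ and of Serre type.
\item[(iii)] All canonical densities are conserved.
\end{enumerate}
In this case the equation has commuting symmetries of every odd order $\ge3$, nontrivial conserved densities of every order $\ge3$, and a zero curvature representation with values in $\g$.}

\subsection{The third order equations}

Let (\ref{three}) be independent of $t$, and let $\rho_{(-1)}$ and $\rho_{(1)}$ be conserved. By (\ref{third}), $\delta=\omega(V_0)$ for an infinitesimal isometry $V_0$, and $\kappa_0=\bar\kappa_0=0$. We show that $\kappa_1=\bar\kappa_1=0$.

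We first find the top level part of $\rho_{(1)}$. We have $(1/a)_{u_3}=PK_3/4$, so the top level part of $D_t(1/a)$ is that of $\frac P4K_3D^3K_3$. By (\ref{basic}), up to lower levels,
$$\sigma_{(-1)}=\tfrac P4\big(K_3D^2K_3-\tfrac12(DK_3)^2\big)=\tfrac12\theta_1^2-\frac S{S'}\,\theta_2,\qquad Da=\frac S{S'}\,\theta_1 .$$
Since $(S/S')'=1-S^2/S'^2$, the parenthesis in (\ref{rho1}) is equivalent to $\frac32\theta_1^2$ plus a function of level $0$.

By the last relation in (\ref{third}), a gauge transformation removes the terms in $\lambda^{-1}d$ from the canonical lift. We then delete its remaining $\dd$-components, which have degree at most $-4$. For the new lift, $R$ equals $\kappa_1\lambda^{-1}f$ plus a multiple of $\lambda^{-1}e$ plus lower terms, and similarly for $\bar R$.

Repeat the construction of Section 3.2.3 with $n=1$. Since $\hat V_1$ is $z\hat E_1+z^{-1}\hat F_1$ plus shorter words, (\ref{flow}) acquires the extra term $-\frac12(z^2R+z^{-2}\bar R)$. This term has no vector part. So we still get an odd derivation $\partial_1$ that commutes with $\partial$ and corresponds to $u_t=K_3/4$. Up to lower levels,
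$$4\partial_1\theta=\theta_3-\tfrac12\theta_1^3,\qquad 4V_1=\theta_2Y-\tfrac12\theta_1^2X .$$
The zero curvature equation becomes $[\hat\partial,\hat\partial_1]=-\frac12(z^2R+z^{-2}\bar R)$. Apply $G$, pair with $\Lambda$ and take the constant term in $\lambda$. By (\ref{diag}) this gives
\begin{equation}\label{anom}
4\partial_1\eta_1\equiv\kappa_1z^3+\bar\kappa_1z^{-3}+(\text{a linear form in }z^{\pm1}).
\end{equation}
The same relation holds for the even part $\eta$ of $\eta_1$.

The isometry $V_0$ fixes $\theta$ and all $\theta_j$. The conservation of $\rho_{(1)}$ means that
$$(4\partial_1+V_0)(\eta+g)\equiv0$$
for some $g$ of level $0$. After integration by parts the left side is a cubic polynomial in $\theta_1$ with coefficients of level $0$. To be a total derivative it must be affine in $\theta_1$. The coefficient of $\theta_1^3$ is $\frac12(g'''-g')$, so $g$ is the sum of some $g_0\in\cO$ and a linear form in $z^{\pm1}$. The odd part of the condition is then
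$$4\partial_1\eta+4V_1g_0+(\text{a linear form in }z^{\pm1})\equiv0 .$$
Here the coefficient of $\theta_1^2$ is $-\frac32Xg_0$, so $g_0$ is constant. A total derivative of level $0$ has the form $X\varphi$ with $\varphi\in\cO$. Hence (\ref{anom}) gives $\kappa_1=\bar\kappa_1=0$. The converse follows from Section 3.2, and we have proved the following.

\medskip
\noindent{\bf Theorem 3.2.} {\it Let the equation (\ref{three}) be independent of $t$, with $\alpha P\ne0$. The following are equivalent.
\begin{enumerate}
\item[(i)] The densities $\rho_{(-1)}$ and $\rho_{(1)}$ are conserved.
\item[(ii)] The function $a$ is of Serre type, and $\delta=\delta(x,u,u_1)$ generates contact transformations that preserve $dx/a$.
\item[(iii)] All canonical densities are conserved.
\end{enumerate}
In this case all $K_{2n+1}$ are symmetries and all $\eta_j/a$ are conserved densities.}

\subsection{Dependency on $x$, $u$, $u_1$ and $u_2$}

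It remains to find all functions of Serre type. We consider germs of their metrics at a point $m_0\in M$, up to contact transformations.

\medskip
\noindent{\bf Definition 3.2.} A complex Lie subalgebra $\Gamma\subset\g$ is ``admissible'' if its leading terms span $\mathfrak s$. Let $\mathcal G$ be the group of automorphisms of $\g$ generated by the maps $\exp\ad y$, with $y\in\tg$ of negative degree, and by the $\lambda$-linear maps $(e,f,h)\to(-e,-f,h)$ and $(e,f,h)\to(f,e,-h)$.

\subsubsection{From a subalgebra to a separant}

Let $\Gamma$ be admissible and let $\bb=\g_{\le0}$. Define
$$\Psi(y)=(1+y_1e)(1+y_2f)\big(1+y_3(\lambda h+\lambda e-f)\big)(1+y_4\lambda e)\in SL_2(\C[\lambda]).$$
For $y=0$ we have
\begin{equation}\label{dec}
\g=\Psi^{-1}\Gamma\Psi\ \oplus\ \bb\ \oplus\ \operatorname{span}\{\Psi^{-1}\partial_{y_i}\Psi\}.
\end{equation}
The spaces $\Psi\bb\Psi^{-1}$ lie between $\g_{\le-N}$ and $\g_{\le N}$ for a fixed $N$, with constant codimension. So after conjugation by $\Psi$, (\ref{dec}) is a statement of finite dimensional linear algebra. It holds for all small $y$, and the projections are rational in $y$. We define rational vector fields $E,F$ in the variables $y$ by
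\begin{equation}\label{EF}
\Psi^{-1}E(\Psi)-e,\quad \Psi^{-1}F(\Psi)-f\ \in\ \Psi^{-1}\Gamma\Psi+\bb .
\end{equation}

By (\ref{dec}), the Lie algebra $\cL=\Psi^{-1}(\cV\oplus\cO\otimes\Gamma)\Psi$ is complementary to $\cV\oplus\bb_\cO$ in $\cV\oplus\g_\cO$. The components of $e$ and $f$ in $\cL$ form a lift $\hat E,\hat F$ of $E,F$, and its words are a basis of $\cL$. At $y=0$ the kernel of $\pi$ on $\cL$ is $\Gamma$. Hence $E,F,H_1,E_1$ is a frame near $0$, and at $0$ the vector $F_1-E_1$ is a combination of $E,F,H_1$.

Thus $E,F$ span an Engel distribution, whose characteristic direction at $0$ is $E+F$. By the Engel normal form \cite{M}, there are coordinates $x,u,u_1,u_2$ in which it is the Cartan distribution. In these coordinates $E=\nu_+N_+$ and $F=\nu_-N_-$ for some functions $\nu_\pm$ and $w_+\ne w_-$. They are a null frame for the function $a_\Gamma$ given by
\begin{equation}\label{aG}
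a_\Gamma^{-2}=-\frac{(u_3-w_+)(u_3-w_-)}{\nu_+\nu_-(w_+-w_-)^2}.
\end{equation}
The element $\ad_{\hat E}^3\hat F$ lies in $\cL$. It has degree at most $2$, as one sees by making the lift normal. So it is a combination of $\hat H_1,\hat E,\hat F$, and the same holds with $E,F$ exchanged. Hence $a_\Gamma$ is of Serre type and the lift is flat. A rescaling equal to $1$ at $y=0$ makes the frame balanced, and then $\Gamma_0=\Gamma$.

\subsubsection{Completeness and equivalence}

Let $a$ be of Serre type. Take any flat lift of its balanced frame, and put $\Gamma=\Gamma_{m_0}$. We show that $a$ is contact equivalent to $a_\Gamma$.

We work with formal power series in coordinates $m_i$ centered at $m_0$, and replace $\cL$ by its closure. Choose $\ell_i\in\cL$ with $\pi\ell_i=\partial_{m_i}$. Solving order by order, we find a matrix $B(m)$ with $B(0)=1$ and $\det B=1$ such that
$$\sum m_i\ell_i=B^{-1}\Big(\sum m_i\partial_{m_i}\Big)B .$$
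The algebra $B\cL B^{-1}$ contains the Euler field, so it contains the homogeneous components in $m$ of its elements. In particular it contains each $\partial_{m_i}$. Its intersection with $\ker\pi$ is therefore stable under differentiation, and its values at $m=0$ lie in $\Gamma$. Hence $B\cL B^{-1}\subset\cV\oplus\Gamma[[m]]$.

By (\ref{dec}) at $y=0$, we can factor, order by order,
$$B=\exp(B_1)\,\Psi(y(m))\,\exp(B_2),$$
where $B_1\in\Gamma[[m]]$, $B_2\in\bb[[m]]$ and $y(m)$ vanish at $m=0$. Conjugation by the first factor preserves $\cV\oplus\Gamma[[m]]$. Conjugation by the last multiplies the leading terms of $\hat E$ and $\hat F$ by mutually inverse factors $\varphi^{\pm1}$. Comparison with (\ref{EF}) shows that $m\mapsto y(m)$ takes $E$ and $F$ to $\varphi^{\pm1}$ times the fields defined there.

The brackets of these fields span the tangent spaces, so the map is invertible. It is thus a formal isometry, and it matches the frames $E,F,H_1,E_1$ built from balanced null frames. In the exponential coordinates of these analytic frames it is the identity. So it converges. It preserves the Cartan distribution, and is therefore a prolonged contact transformation.

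Suppose now that two admissible subalgebras are related by an element of $\mathcal G$. This element takes a flat lift for the first to a flat lift of the same metric whose algebra at $m_0$ is the second. By the argument just given, the two germs are equivalent. Conversely, a flat lift becomes the canonical lift when it is made normal, and the canonical lift depends only on the balanced frame. So the germ determines $\Gamma$ up to $\mathcal G$.

\subsubsection{The admissible subalgebras}

An admissible $\Gamma$ is complementary to $\lambda\,sl_2[[\lambda^{-1}]]$. Let $O$ be its ring of multipliers, the series $\varphi\in\C((\lambda^{-1}))$ with $\varphi\Gamma\subset\Gamma$. By (\ref{St}) in Appendix B, $O$ contains every triple product $(y_1,[y_2,y_3])$ of elements of $\Gamma$. So it contains series of every order $\ge6$ in $\lambda$. It contains none of negative order, since their powers would produce elements of negative degree in $\Gamma$. Hence its normalization $\tilde O$ is the ring of functions on a smooth projective curve $\mathcal C$ that are regular outside one point $\infty$. The variable $\lambda^{-1}$ is a formal coordinate at that point.

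From its leading terms, $\Gamma$ is a finitely generated $O$-module of rank $3$. The form $(y_1,y_2)=\frac14\operatorname{tr}(\ad y_1\ad y_2)$ thus takes values in $\tilde O$ on $\tilde O\Gamma$. Since $2y_1y_2=[y_1,y_2]+(y_1,y_2)$, the module $\tilde O\oplus\tilde O\Gamma$ is an order in a quaternion algebra over $\C(\mathcal C)$. This algebra is split by Tsen's theorem. So the order preserves a lattice, that is, a rank two bundle $\mathcal W$ on $\mathcal C\setminus\{\infty\}$. We extend $\mathcal W$ over $\infty$ by the lattice $\C[[\lambda^{-1}]]^2$. Then
$$\Gamma\subset\hat\Gamma=H^0\big(\mathcal C\setminus\{\infty\},sl(\mathcal W)\big).$$

Let $\mathsf g$ be the genus of $\mathcal C$. For large $N$, the elements with a pole of order at most $N$ form a space of dimension $3N+3-3\mathsf g$ in $\hat\Gamma$, by the Riemann--Roch theorem. In $\Gamma$ they form a space of dimension $3N-3$. So $\Gamma$ has codimension $6-3\mathsf g$, and $\mathsf g\le2$.

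Conversely, let $\Gamma$ be a subalgebra of codimension $6-3\mathsf g$ in such a $\hat\Gamma$. Suppose that
\begin{enumerate}
\item[(a)] no nonzero element of $\Gamma$ has a pole of order at most $1$.
\end{enumerate}
The same count shows that $\Gamma$ is complementary to $\lambda\,sl_2[[\lambda^{-1}]]$. So it contains exactly one element of the form $\lambda f+\psi\lambda e+(\text{degree}\le2)$. Suppose also that
\begin{enumerate}
\item[(b)] $\psi\neq0$.
\end{enumerate}
Then a constant diagonal conjugation gives $\psi=-1$ and makes $\Gamma$ admissible.

These data involve only finitely many constants. The kernel of $O\to\operatorname{End}(\hat\Gamma/\Gamma)$ is an ideal of $\tilde O$ of codimension at most $5+36$. So $\Gamma$ is cut out of $\hat\Gamma$ by linear conditions on jets of bounded order at a bounded number of points. Modulo $\mathcal G$, only finite jets of the coordinate and of the trivialization at $\infty$ matter. We summarize.

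\medskip
\noindent{\bf Theorem 3.3.} {\it The construction (\ref{EF}), (\ref{aG}) gives a bijection between the $\mathcal G$-orbits of admissible subalgebras and the contact equivalence classes of germs of metrics $(dx/a)^2$ of Serre type. Up to constant diagonal conjugation, the admissible subalgebras are exactly the subalgebras that satisfy (a) and (b) and have codimension $6-3\mathsf g$ in $H^0(\mathcal C\setminus\{\infty\},sl(\mathcal W))$, for a rank two bundle $\mathcal W$ on a smooth curve $\mathcal C$ of genus $\mathsf g\le2$. In particular, up to contact transformations, the separants in Theorems 3.1 and 3.2 depend on finitely many constants, and their metrics are rational in suitable coordinates on $M$.}

\subsection{New solutions}

We first check the example of \cite[Proposition 3.2]{OB}. There $\beta=0$, the ratio $\alpha/P^2$ is constant, and $1/P$ is a quadratic polynomial in $u_2$. A null frame is $E=L_1+L_2$, $F=L_1-L_2$, where $L_1$ and $L_2$ are constant multiples of $P^{-1}\partial_{u_2}$ and $P^{1/2}(\partial_x+u_1\partial_u+u_2\partial_{u_1})$. One finds that $[L_1,[L_1,L_2]]=\epsilon L_2$ with $\epsilon$ constant, and that $[L_2,[L_1,L_2]]$ is a constant multiple of $\partial_u$. Hence $\ad_E^3F=\epsilon H_1$, and symmetrically for $F$. So $a$ is of Serre type.

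Next let $a^{-2}=Q(x)u_3^2+1/Q(x)$, so that $P=4$ and $w_\pm=\pm i/Q$. Take $E=N_+$ and $F=\frac14(QE-2i\partial_{u_2})$. Since $\ad_E^3\partial_{u_2}=0$, we get $\ad_E^3F=\frac14Q_{xxx}E$. Thus $\kappa_0=0$ and $\kappa_1=\frac1{48}\,d^5Q/dx^5$. The other pair is treated by $i\to-i$. By Theorem 3.2, the equation
\begin{equation}\label{quartic}
u_t=\frac{Q^{3/2}\,u_3}{\sqrt{1+Q^2u_3^2}}
\end{equation}
is integrable exactly when $Q$ is a polynomial of degree at most $4$. On the other hand $D_t(1/a)=K_3D^3K_3$ is a total derivative for every $Q$. So the condition on $\rho_{(1)}$ cannot be dropped from Theorem 3.2.

Larger families come from $\mathsf g=0$. Let $3\le n\le6$. Choose distinct numbers $\lambda_1,\dots,\lambda_n$, lines $l_1,\dots,l_n\subset\C^2$, and a subspace $\Sigma\subset\C^n$ of codimension $6-n$. Let $\Gamma$ consist of the $y\in sl_2[\lambda]$ such that $y(\lambda_i)$ preserves $l_i$ for each $i$, and the vector of the corresponding eigenvalues $\chi_i(y)$ lies in $\Sigma$. Commutators have $\chi_i=0$, so $\Gamma$ is a subalgebra of codimension $6$.

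Conditions (a) and (b) say that two $6\times6$ determinants do not vanish. For $n=3$ and $l_i$ spanned by $(1,v_i)$, the value $y(\lambda_i)$ is a multiple of $\left(\begin{smallmatrix}-v_i&1\\-v_i^2&v_i\end{smallmatrix}\right)$. For distinct $v_i$ these matrices are independent, which gives (a). Lagrange interpolation gives
$$\psi=-\sum_i\frac{\lambda_i}{\prod_{j\ne i}(v_i-v_j)},$$
which is generically nonzero. The case $n=3$ is a limit of each of the others: take $\Sigma$ to be a coordinate subspace, let $n-3$ pairs of points merge, and then let their lines merge. So (a) and (b) hold generically for every $n$.

An element of $\mathcal G$ that relates two of these algebras preserves $\tilde O=\C[\lambda]$, so it shifts $\lambda$ by a constant. The $\lambda_i$ are the common zeros of the triple products, and $\chi_i(y)^2=\frac12(y,y)(\lambda_i)$. A change of the base point only conjugates $\Gamma$ by a polynomial matrix. Hence the differences $\lambda_i-\lambda_j$ and the subspace $\Sigma$ are invariants, up to permutations and changes of sign of the coordinates. Counting them gives the following.

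\medskip
\noindent{\bf Proposition 3.4.} {\it For $n=3,4,5,6$ these subalgebras give families of integrable equations (\ref{five}) and (\ref{three}) whose separants have $n-1+(6-n)(2n-6)=2,7,8,5$ parameters that cannot be removed by contact transformations.}

\section{Discussion of the Results}

In \cite{OB} seven canonical conditions led to a necessary form of the equation. Theorem 3.1 shows that once $a$ has the form (\ref{a}), the first of these conditions is already sufficient. It also establishes, with all lower order dependencies, the link with the essentially nonlinear third order equations that was suggested in \cite{OB} and verified at the top level in \cite{BM}. Theorems 3.2 and 3.3 cover the case $\alpha\ne0$ that was left out of \cite{H}.

To test a given separant one needs only (\ref{rel}) and (\ref{kappa}), which require no integration. The general solution in Theorem 3.3 is a parametrization by subalgebras, and we have not listed their degenerate forms one by one. It is explicit in the coordinates $y_i$. Passing to $x,u,u_1,u_2$ requires the integration of the characteristic field of the Engel distribution, and we do not expect elementary formulas in general. Transcendental coefficients are known to occur in another third order class \cite{BO}.

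We have assumed analyticity and $\alpha P\ne0$. For $\alpha=0$ one null direction is characteristic, there is no balanced frame, and our proof does not apply. The equations of Sawada--Kotera--Kaup type in \cite{BM} are also outside the scope of this work.

\section*{Appendix A. Two Computations in the Loop Algebra}

{\it The formulas (\ref{kappa}).} Put $e_-=\lambda^{-1}f$ and expand in the basis $e,h,e_-,d$. A normal lift has
$$\hat E=E+e+q_1e_-+\lambda^{-1}(q_2e_-+r_1d)+\cdots .$$
Put $\varphi=r_1-Fq_1$, $\chi=\varphi+2r_1$ and $\psi=E\varphi+2q_2-H_1q_1$. Modulo negative powers of $\lambda$,
\begin{align*}
\hat F&=\lambda e_-+F,\\
\ad_{\hat E}\hat F&=\lambda h+H_1+\varphi e_-,\\
\ad_{\hat E}^2\hat F&=2\lambda(q_1e_--e)-2E_1+\chi h+\psi e_-,\\
\ad_{\hat E}^3\hat F&=\lambda\big(4q_1h+2(Eq_1)e_-\big)+\ad_E^3F-(2\chi+6r_1)e\\
&\quad+(E\chi+\psi+2q_2)h+(E\psi+2q_1\chi+2q_1r_1+2E_1q_1)e_- .
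\end{align*}
The coefficients of $\lambda h$, $e$ and $h$ in $R$ vanish exactly when $q_1=q$, $r_1=r$ and $\psi=-Er-\frac12H_1q$. The coefficient of $\lambda e_-$ is then $2Eq-c_2=\kappa_0$. The coefficient of $e_-$ is
$$E\psi+2q\chi+2qr+2E_1q-4q\varphi-c_3q=-E^2r-\tfrac12EH_1q+2E_1q+16qr=\kappa_1 .$$
The coefficients of $\bar A$ do not enter this computation.

\medskip
\noindent{\it The formulas (\ref{syz}).} In the free Lie algebra put $f_j=\ad_e^jf$ and $v(\tau)=\sum_j\tau^jf_j/j!$. Since $\ad_f^3e=-[f_0,[f_0,f_1]]$, the element $-\ad_e^5\ad_f^3e$ is $120$ times the coefficient of $\tau^5$ in $[v,[v,v_\tau]]$. This coefficient is a combination of brackets $[f_i,[f_j,f_l]]$ with $i+j+l=6$. Each nonzero one has an index at least $3$. So the sum has the form $Uf_3$, which gives the required identity.

To evaluate $U$ on $y\in\tg$, we substitute
$$v=v^0+v^1,\qquad v^0=f+\tau\lambda h-\tau^2\lambda e,\qquad v^1=\sum_{j\ge3}\frac{\tau^j}{j!}\ad_e^{j-3}y,$$
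and keep the terms linear in $v^1$. A factor $\lambda^{-j}$ in $y$ passes through, so we omit it.

For $y=f$ we have $v^1=\frac{\tau^3}6f+\frac{\tau^4}{24}\lambda h-\frac{\tau^5}{60}\lambda e$. To first order, $(v,v)=-\lambda^2\tau^5/5$. In $sl_2$ we have $[v,[v,v_\tau]]=2(v,v)v_\tau-(v,v)_\tau v$. The coefficient of $\tau^5$ is $\frac35\lambda^3h$.

For $y=d$ we have $v^1=\frac{\tau^3}6d-\frac{\tau^4}{24}e$. Since $[v^0,v^0_\tau]=2\lambda v^0$, the coefficient of $\tau^5$ in $[v^1,[v^0,v^0_\tau]]$ is $-\frac32\lambda^2e$. Next,
$$[v^1,v^0_\tau]+[v^0,v^1_\tau]=-\tfrac12\tau^2f-\tfrac12\tau^3\lambda h+\tfrac14\tau^4\lambda e ,$$
and the bracket of $v^0$ with this contributes $-\frac12\lambda^2e$. The total is $-2\lambda^2e$. Multiplication by $120$ gives (\ref{syz}).

\section*{Appendix B. Absence of Derivations}

Let $\Gamma\subset\tg$ be a subalgebra whose leading terms span $\mathfrak s$. We prove that its normalizer in $\tg$ lies in $\g$.

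Let $\St(y_1,\dots,y_n)$ be the alternating sum of the products $\ad y_{i_1}\cdots\ad y_{i_n}$ over all permutations. For $y_i\in\g$, as operators on $\g$,
\begin{equation}\label{St}
\St(y_1,y_2,y_3)=4\,(y_1,[y_2,y_3]),\qquad \St(y_1,y_2,y_3,y_4)=0 .
\end{equation}
The first identity is checked on $e,h,e_-$. The second holds because $\g$ has dimension $3$ over $\C((\lambda^{-1}))$. The second identity also holds in $\dd$, which is an algebra of vector fields on a line. There the expression contains four derivatives in total, whereas skew symmetry in four arguments requires at least $0+1+2+3$.

We first show that $\Gamma^0=\Gamma\cap\g$ has all leading terms of large degree. This is clear if $\Gamma\subset\g$. Otherwise take $y_1\in\Gamma$ whose $\dd$-component has the leading term $\lambda^{-j}d$. For large $n$ take $y_2,y_3,y_4\in\Gamma$ with leading terms $\lambda^ne,\lambda^nh,\lambda^ne_-$. Let $y\in\Gamma$ have degree at least $2n$. The element $\St(y_1,\dots,y_4)y$ lies in $\Gamma^0$, by the identity in $\dd$.

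Split each of the five arguments into its $\g$- and $\dd$-components, and expand. The term without $\dd$-components vanishes. A term with the $\dd$-component of $y_2,y_3,y_4$ or $y$ has degree at most $\deg y_1+4n+\deg y$. In the leading part of the remaining term we may replace $\lambda^{-j}d$ by $2\lambda^{1-j}\partial_\lambda$, by (\ref{St}). The operator acting on $y$ is then
$$4n\lambda^{-j}\St(\lambda^ne,\lambda^nh,\lambda^ne_-)=-32n\,\lambda^{3n-j}.$$
For large $n$ this term dominates. Since the leading term of $y$ is arbitrary, the claim follows.

Let $O$ be the ring of multipliers of $\Gamma^0$, and let $\mathcal T$ be the span of the triple products of elements of $\Gamma^0$. By (\ref{St}), $\mathcal T\subset O$. The space $\mathcal T$ contains series of all large orders in $\lambda$, and $O$ contains none of negative order.

Suppose that an element of $\tg$ normalizes $\Gamma$ and has a nonzero $\dd$-component. It normalizes $\Gamma^0$. It acts on scalars as a derivation that preserves $\mathcal T$ and lowers every positive order by exactly some $j\ge1$. If $j>1$, repeated application to a series of order congruent to $1$ modulo $j$ gives an element of $O$ of negative order, which is impossible.

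So $j=1$. Then $\mathcal T$ contains a series $\mu$ of order $1$ and a series of order $0$. It follows that $O=\C[\mu]$ and $\mathcal T=O$. The leading terms of $\Gamma^0$ now form a free graded $\C[\lambda]$-module of rank $3$, and a homogeneous basis of it lifts to a $\C[\mu]$-basis of $\Gamma^0$. The ideal $\mathcal T$ is generated by the triple product of this basis. That product has positive order, because all elements of $\mathfrak s$ have positive degree. This contradicts $\mathcal T=O$ and completes the proof.

\end{document}
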